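\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\charic}{\operatorname{char}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
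\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Minimisation of 2-coverings and pencils of quadrics]
{Minimisation of 2-coverings of hyperelliptic Jacobians
and of pencils of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Liu showed how to minimise a $2$-covering of a genus $2$
Jacobian, given by two quadratic forms in six variables of which the
first is fixed. We solve the same problem in every genus $g$ and every
residue characteristic. A non-minimal model can always be improved by at
most $2g$ elementary transformations, our algorithm finds them, and the
bound $2g$ is optimal. We then drop the condition that the first form is
fixed, and minimise arbitrary nonsingular pairs of quadratic forms in any
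number of variables. At the primes of a given number field both
algorithms have polynomial expected cost. The second rests on an integral
analogue of the Amer--Brumer theorem, which also gives sharp minimisation
theorems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models for $2$-coverings}
\label{sec:models}

Let $K$ be a field of characteristic different from $2$. The Hessian
matrix of a quadratic form $Q$ is denoted $\mathbf Q$, and its polar form
is $Q(y,z) = y^T \mathbf Q z = Q(y+z)-Q(y)-Q(z)$. For a matrix $N$ we put
$(Q \circ N)(z) = Q(Nz)$.

Let $g \ge 1$, $m = g+1$ and $n = 2m$. Let $C$ be the genus $g$ curve
$y^2 = f(x)$, where $f = f_n x^n + \ldots + f_0 \in K[x]$ has $n$ distinct
roots. We index our variables by $I = \{\pm 1, \ldots, \pm m\}$ and put
\[ G = z_1 z_{-1} + z_2 z_{-2} + \ldots + z_m z_{-m}. \]
Let $\GO$ be the group of invertible matrices $P$ with
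$G \circ P = \mu(P) G$ for some scalar $\mu(P)$, and let $\GSO$ be the
subgroup where $\det P = \mu(P)^m$. This subgroup has index $2$, and the
other coset contains the matrix $\sigma$ that swaps $z_1$ and $z_{-1}$.
For $P \in \GO(K)$ we write $H|P = \mu(P)^{-1} H \circ P$.

\begin{definition}
\label{def:model}
A {\em model} for $C$ consists of a scalar $\lambda \in K^\times$ and a
quadratic form $H$ over $K$ such that
\[ \det(\lambda x \bG - \bH) = (-1)^m \lambda^n f_n^{-1} f(x). \]
The models {\em $K$-equivalent} to $(\lambda,H)$ are the
$(c\lambda, c\,H|P)$ with $c \in K^\times$ and $P \in \GSO(K)$.
\end{definition}

If $g=2$ then $\wedge^2$ identifies $\PGL_4(K)$ with $\GSO(K)/K^\times$,
and we recover the definitions in \cite{FL}. For the relation with
$2$-coverings of the Jacobian of $C$ see \cite{FY} when $g=2$, and
\cite{BSS, SW, W} in general.

\begin{example}
Let $C/\Q$ be the genus $3$ curve $y^2 = x^8-4$, and let $p$ be an odd
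prime. Consider the model
\[ (p, \,\, z_1^2 + z_2 z_{-1} + z_3 z_{-2} + z_4 z_{-3} + p^8 z_{-4}^2). \]
Take $c = 1/p$, and let $P$ multiply
$z_{-4}, \ldots, z_{-1},z_1, \ldots, z_4$ by $1,p, \ldots,p^7$. We obtain
\[ (1, \,\, z_1^2 + z_2 z_{-1} + z_3 z_{-2} + z_4 z_{-3} + z_{-4}^2). \]
By Theorem~\ref{thm:weights} this is the only way of removing the factor
$p$ from $\lambda$, up to scalars and $p$-integral changes of coordinates.
\end{example}

We also treat two quadratic forms neither of which is fixed. In this
setting $n$ need not be even.

\begin{definition}
\label{def:pair}
Let $A$ and $B$ be quadratic forms over $K$ in $n \ge 3$ variables. Put
\[ F(x,y) = (-1)^{\lfloor n/2 \rfloor} \det(x \bA - y \bB)
   \quad \text{ and } \quad \Delta = \disc F. \]
The pair $(A,B)$ is {\em nonsingular} if $\Delta \ne 0$. Two pairs are
{\em $K$-equivalent} if the polynomials $xA(z) - yB(z)$ are related by a
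substitution in $\GL_2(K) \times \GL_n(K)$.
\end{definition}

Nonsingular pairs describe $4$-coverings of elliptic curves when $n=4$,
and quartic del Pezzo surfaces when $n=5$. For $n = 2g+2$ they describe
$2$-coverings of $\operatorname{Pic}^1$ of a hyperelliptic curve of genus
$g$; see \cite{BGW, W}.

\subsection{Relation to previous work}

To minimise a model at a prime is to find an equivalent integral model for
which the valuation of $\lambda$ is least. Fisher and Liu \cite{FL} do
this for $g=2$, and their algorithm is used in \cite{FY} to compute the
Cassels--Tate pairing. They reduce to a list of $12$ weights, and show case
by case that at most $4$ elementary transformations improve any
non-minimal model. The case $g=1$ is closely related to the $(2,2)$-forms
of \cite{FR}.

For pairs one minimises the valuation of $\Delta$. Cremona, Fisher and
Stoll \cite{CFS} give an algorithm when $n=4$. For larger $n$, minimal
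pairs, and the related semistable models in the sense of Koll\'ar \cite{K},
have been used as a theoretical tool; see \cite{HB, Ki, T}. We know of no
earlier algorithm that computes them for general $n$.

Our results hold in all residue characteristics, and are as follows.
\begin{itemize}
\item We minimise models of any genus (Theorem~\ref{thm:main}). The numbers
$4$ and $12$ of \cite{FL} become $2g$ and $3 \cdot 2^g$, and we prove that
neither can be lowered (Theorems~\ref{thm:main} and~\ref{thm:weights}).
\item When the residue field is finite, we minimise nonsingular pairs in
any number of variables (Theorem~\ref{thm:pairs}). The main step is to show
that the action of $\GL_n(K)$ on $(A,B)$ is controlled by the single
quadratic form $xA-B$ over $K(x)$ (Theorem~\ref{thm:amer}).
\item We give a sharp bound for the valuation of $\lambda$ in a minimal
model, with no solubility hypothesis, and an exact criterion for a soluble
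pair to have an integral representative (Theorem~\ref{thm:level}).
\end{itemize}

Integral representatives for soluble orbits were constructed in
\cite{BG, BGW, BSS, SW}, at the cost of extra powers of $2$. For instance
\cite{BGW} asks that $F$ be $16$ times an integral form. Our criterion
extends to all genera the one that \cite{CFS} gives for $n=4$.

Several ideas are borrowed. Comparing weights by dominance comes from
\cite{ES, FL}, and our extremal models generalise the last example in
\cite{FL}. Lemma~\ref{lem:max} belongs to the classical theory of maximal
lattices. Lemma~\ref{lem:greedy} is a quadratic version of a standard
argument with Witt groups; see \cite{BT} for bilinear forms with operators.
The theorem of Amer \cite{A} and Brumer \cite{B}, proved in all
characteristics by Leep \cite{Le}, says that two quadratic forms over a
field $k$ have a common zero if and only if their generic linear
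combination has a zero over $k(x)$. Lemma~\ref{lem:descent} adapts the
Cassels--Pfister reflection used in its proof. Finally, following the roots
of a binary form modulo a prime is the usual way to minimise Weierstrass
equations, as in \cite{L}.

\section{Statement of the algorithms}

From now on $K$ carries a discrete valuation $v : K^\times \to \Z$. We
write $\OK$, $\pi$ and $k$ for its valuation ring, a uniformiser and the
residue field, and use a bar for reduction mod $\pi$. As in \cite{FL} we
take $k$ to be perfect if $\charic(k)=2$. The valuation of a polynomial or
matrix is the least valuation of a coefficient.

We measure cost by counting {\em field operations}. These are arithmetic in
$K$ and $k$, valuations, reductions, lifts, and square roots in $k$ when
$\charic(k)=2$. To {\em solve} a quadratic form means to find a non-trivial
zero or to report that there is none.

\subsection{Models}

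A model $(\lambda,H)$ is {\em integral} if $v(H) \ge 0$. An integral model
is {\em minimal} if no $K$-equivalent integral model has smaller
$v(\lambda)$. Definition~\ref{def:model} shows that integral models satisfy
\begin{equation}
\label{ell0}
v(\lambda) \ge \ell_0 := \max_{0 \le i < n}
  \left\lceil \frac{v(f_n) - v(f_i)}{n-i} \right\rceil .
\end{equation}
We therefore reach a minimal model by solving the next problem at most
$v(\lambda) - \ell_0$ times.

\medskip
\noindent
{\bf Minimisation problem.} For a quadratic form $H$ with $v(H) \ge 0$,
find $P \in \GSO(K)$ with $v(H|P) > 0$, or show that none exists.
\medskip

A {\em weight} is a vector $w = (w_1, \ldots,w_m)$ in $\Z^m$ or in
$(\frac12 + \Z)^m$. We put $w_{-i} = -w_i$. Let $\pi^w \in \GSO(K)$ be the
diagonal matrix with entries $\pi^{w_i}$ in the first case and
$\pi^{w_i+1/2}$ in the second. In both cases, passing from $H$ to $H|\pi^w$
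multiplies the coefficient $H_{ij}$ of $z_i z_j$ by $\pi^{w_i+w_j}$.

\begin{definition}
An {\em elementary transformation} is a matrix $c\, U \pi^w V$, where
$c \in K^\times$, $U,V \in \GSO(\OK)$, and $w$ is one of
\[ (\tfrac12, \ldots, \tfrac12, \tfrac12), \qquad (1,0, \ldots,0), \qquad
   (\tfrac12, \ldots, \tfrac12, -\tfrac12). \]
\end{definition}

For $g=2$ these weights give Operations 1, 2 and 3 of \cite{FL}.

Our algorithm works with $\OK$-lattices in $K^n$. Given $H$ and
$e \in \{0,1\}$ we put
\[ T = \pi^{-1} \bG^{-1} \bH, \qquad \langle y,z \rangle = \pi^e G(y,z),
 \qquad Q_r(z) = \tfrac12 \langle r(T)z,z \rangle \]
for $r \in \OK[x]$. The operator $T$ is self-adjoint, and so
\begin{equation}
\label{Qr}
\begin{aligned}
Q_r(y+z) &= Q_r(y) + \langle r(T)y,z \rangle + Q_r(z), \\
Q_r(s(T)z) &= Q_{rs^2}(z).
\end{aligned}
\end{equation}
We write $M^\#$ for the dual of a lattice $M$ with respect to
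$\langle~,~\rangle$.

\begin{definition}
A lattice $M$ is {\em even} if $TM \subset M$ and the forms $Q_1 = \pi^e G$
and $Q_x = \pi^{e-1} H$ take integral values on $M$.
\end{definition}

If $M$ is even then, by \eqref{Qr}, all the $Q_r$ are integral on $M$, and
$M \subset M^\#$.

\begin{algorithm}
\label{alg:main}
(Minimisation of models.) The input is a form $H$ with $v(H) \ge 0$.
\begin{itemize}
\item[Step 1.] Compute the characteristic polynomial $\chi$ of $T$. If
$\chi \notin \OK[x]$ then return {\tt FALSE}.
\item[Step 2.] For each $e \in \{0,1\}$ start from
$M = \pi^n \sum_{j=0}^{n-1} T^j \cO_K^n$. While there exists
$z \in M^\# \setminus M$ with $Q_r(z) \in \OK$ for all $r \in \OK[x]$,
replace $M$ by $M + \OK[T]z$. (See Lemma~\ref{lem:step2}.)
\item[Step 3.] If $M \ne M^\#$ for both values of $e$ then return
{\tt FALSE}. Otherwise write a self-dual $M$ as $c\,U \pi^w \cO_K^n$, with
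$c \in K^\times$ and $U \in \GSO(\OK)$. (See Lemma~\ref{lem:bases}.)
\item[Step 4.] Compress $w$ by Lemma~\ref{lem:compress}, and factor
$P = U\pi^w$ by Lemma~\ref{lem:path}. Return {\tt TRUE}, together with $P$
and its factors. (If $w=0$ then take $P=1$.)
\end{itemize}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $g \ge 1$.
\begin{enumerate}
\item Algorithm~\ref{alg:main} solves the minimisation problem. It factors
one polynomial of degree $n$ over $k$, and solves $O(g^3)$ quadratic forms
in at most $n$ variables over extensions of $k$ of degree at most $n$. The
remaining cost is polynomial in $g$. If $k$ is finite then the total
expected cost is polynomial in $g$ and $\log \# k$.
\item The solution returned is a product $P_1 \cdots P_s$ of $s \le 2g$
elementary transformations, and $H|P_1 \cdots P_j$ is integral for all
$j \le s$.
\item For every $K$ and $g$ there is a non-minimal integral model of genus
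$g$ such that no product of fewer than $2g$ elementary transformations
solves the minimisation problem.
\end{enumerate}
\end{theorem}

\subsection{Pairs}

A pair $(A,B)$ is {\em integral} if $v(A),v(B) \ge 0$. A nonsingular
integral pair is {\em minimal} if no $K$-equivalent integral pair has
smaller $v(\Delta)$. We deal with $\GL_n(K)$ first, and then with
$\GL_2(K)$.

Our valuation on polynomials extends to $K(x)$. Let $\cK$ be the completion
and $\cO$ its valuation ring. The uniformiser is still $\pi$, and the
residue field is $k(x)$. For an integral pair we put $q = xA - B$ and
\[ \cR = \{ u \in k(x)^n \mid \bar q(u) = 0 \text{ and }
   \bar q(u, \cdot) = 0 \}. \]
This is a vector space over $k(x)$. If $\tilde u \in \cO^n$ lifts
$u \in \cR$ then the reduction $q_1(u)$ of $\pi^{-1} q(\tilde u)$ does not
depend on the lift. This defines a quadratic form $q_1 : \cR \to k(x)$.

\begin{algorithm}
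\label{alg:gln}
(Subalgorithm for $\GL_n$.) The input is an integral pair with $F \ne 0$.
\begin{itemize}
\item[Step 1.] Solve $q_1$. If it has no non-trivial zero then stop.
\item[Step 2.] Scale the zero so that it lies in $k[x]^n$, and apply
Lemma~\ref{lem:descent} as many times as possible.
\item[Step 3.] Replace $(A,B)$ by $(A \circ N, B \circ N)$, where $N$ is
given by Lemma~\ref{lem:enlarge}, and go to Step 1.
\end{itemize}
\end{algorithm}

\begin{theorem}
\label{thm:amer}
Algorithm~\ref{alg:gln} stops after at most $v(F)/2$ substitutions. Their
product $N_0 \in \GL_n(K)$ satisfies $v(\det N_0) \le v(\det N')$ for every
$N' \in \GL_n(\cK)$ such that $q \circ N'$ is integral.

Consequently, let $(A,B)$ be any pair with $F \ne 0$, and suppose that
$(xA-B) \circ N'$ is integral for some $N' \in \GL_n(\cK)$. Then there
exists $N \in \GL_n(K)$ with $v(\det N) = v(\det N')$ such that
$A \circ N$ and $B \circ N$ are integral.
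\end{theorem}

The cosets $t = \gamma K^\times \GL_2(\OK)$, for $\gamma \in \GL_2(K)$, are
the vertices of the Bruhat--Tits tree. Let $t_0$ be the trivial coset. Let
$F_t$ be a scalar multiple of $F \circ \gamma$ with $v(F_t)=0$. The edges
leaving $t$ are indexed by $\PP^1(k)$, with the edge $(0:1)$ leading to the
coset of $\gamma \diag(\pi,1)$. The {\em multiplicity} of an edge leaving
$t$ is the multiplicity of the corresponding point as a root of
$\bar F_t$.

\begin{algorithm}
\label{alg:pairs}
(Minimisation of pairs.) The input is a nonsingular integral pair, and $k$
is finite.
\begin{itemize}
\item[Step 1.] List the endpoints of the paths from $t_0$, without
backtracking, that consist of at most $3v(\Delta)$ edges of positive
multiplicity followed by at most $2v(2)$ further edges.
\item[Step 2.] Represent each endpoint by a matrix $\gamma$ with
$v(\gamma)=0$, and apply $\gamma$ to the input. Run
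Algorithm~\ref{alg:gln} on the resulting pair, and also on $\pi$ times that
pair.
\item[Step 3.] Among the pairs obtained, return one with $v(\Delta)$ least.
\end{itemize}
\end{algorithm}

\begin{theorem}
\label{thm:pairs}
Algorithm~\ref{alg:pairs} returns a minimal pair $K$-equivalent to its
input. Its expected cost is polynomial in $n$, $v(\Delta)$, $\log \# k$ and
$\#(\OK/2\OK)$.
\end{theorem}

The last of these quantities is $1$ if $\charic(k) \ne 2$, and is bounded
as $v$ runs over the primes of a given number field.

Theorem~\ref{thm:amer} also tells us how far minimisation can go.

\begin{theorem}
\label{thm:level}
Let $n = 2m = 2g+2$.
\begin{enumerate}
\item With $\ell_0$ as in \eqref{ell0}, every minimal model satisfies
\[ \ell_0 \le v(\lambda) \le \ell_0 + 2v(2) + 1. \]
The upper bound is attained for every $K$ and $g$.
\item Let $(A,B)$ be a nonsingular pair that is soluble, meaning that $A$
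and $B$ vanish on a common $g$-dimensional subspace of $K^n$. There is an
integral pair $\mu^{-1}(A \circ N, B \circ N)$, with $\mu \in K^\times$,
$N \in \GL_n(K)$ and $\det N = \mu^m$, if and only if $F = h_1^2 + 4h_2$
for some binary forms $h_1,h_2$ over $\OK$ of degrees $m$ and $2m$.
\end{enumerate}
\end{theorem}

The transformations in (ii) preserve $F$. The condition on $F$ says that it
comes from an integral Weierstrass equation $Y^2 + h_1 Y = h_2$.

\section{Remarks on implementation}
\label{sec:implement}

A basis $(y_i)_{i \in I}$ is {\em hyperbolic} for a quadratic form $G'$ if
$G'(\sum z_i y_i) = G(z)$. Part (ii) of the next lemma is the Cartan
decomposition. We give a proof since we need to compute it.

\begin{lemma}
\label{lem:bases}
The following can be found at cost polynomial in $n$.
\begin{enumerate}
\item A hyperbolic basis for any lattice $L$ on which $G' = \pi^e G$ is
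integral and which is self-dual for $G'$.
\item For any $P \in \GO(K)$, a factorisation $P = c\,U \pi^w V$ with
$c \in K^\times$, $U \in \GSO(\OK)$ and $V \in \GO(\OK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y_1, \ldots,y_m$ be a basis for the intersection of $L$ with the
isotropic subspace $z_{-1} = \ldots = z_{-m}=0$. By self-duality there are
$y'_j \in L$ with $G'(y_i,y'_j) = \delta_{ij}$. Put
\[ y_{-i} = y'_i - G'(y'_i) y_i - \sum_{0<j<i} G'(y'_i,y'_j) y_j. \]
Then $(y_i)_{i \in I}$ is hyperbolic. It spans a self-dual sublattice of
$L$, and so spans $L$.

(ii) Let $L = \cO_K^n$, $L' = PL$ and $b = v(\mu(P))$. These lattices have
hyperbolic bases for $G$ and $\pi^{-b}G$ respectively. We claim that $L$
has a hyperbolic basis $(y_i)$ such that $(\pi^{a_i} y_i)$ is a basis for
$L'$, where $a_i + a_{-i} = b$.

The claim is unaffected by scaling $L'$, so we assume that $L' \subset L$
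and $L' \not\subset \pi L$. Taking duals gives $\pi^b L \subset L'$. Pick
$y \notin \pi L$ in the hyperbolic basis for $L'$, and then $y'$ in the
hyperbolic basis for $L$ with $G(y,y')$ a unit. Rescale so that
$G(y,y')=1$. Then $y,y'$ span a hyperbolic plane in $L$, and $y,\pi^b y'$
span one in $L'$. Both are orthogonal direct summands.

Omit $y'$ and its partner from the basis for $L$, and project the remaining
vectors to $\{y,y'\}^\perp$. This only changes them by multiples of $y'$,
and so gives a hyperbolic basis for the complement in $L$. The same works
for $L'$, using $y$. The claim follows by induction.

We take $U$ with columns $y_i$, and $w_i = a_i - b/2$. If
$U \notin \GSO(\OK)$ then we replace $U$ by $U \sigma$ and $w_1$ by $-w_1$.
\end{proof}

\begin{lemma}
\label{lem:step2}
Let $M$ be an even lattice. Given the factorisation of $\bar\chi$, the
search for $z$ in Step 2 of Algorithm~\ref{alg:main} reduces, at cost
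polynomial in $n$, to solving one quadratic form in at most $n$ variables
over $k[x]/(\bar h)$ for each irreducible factor $\bar h$ of $\bar\chi$.
\end{lemma}

\begin{proof}
We view $M^\#/M$ as an $\OK[x]$-module, with $x$ acting as $T$. By
\eqref{Qr} each $Q_r$ induces a map $M^\#/M \to K/\OK$. We seek a common
zero $z \ne 0$ of these maps. Every multiple of a common zero is again one.
So we may assume that $z$ lies in the submodule $E$ killed by a maximal
ideal $\mathfrak m = (\pi,h)$, where $\bar h$ divides $\bar\chi$. This is a
vector space of dimension at most $n$ over $\kappa = k[x]/(\bar h)$.

For $r \in \mathfrak m$ the map $Q_r$ is additive on $E$. By \eqref{Qr} it
follows that
\[ E_0 = \{ z \in E \mid Q_r(z) = 0 \text{ for all } r \in \mathfrak m \} \]
is a $\kappa$-subspace. If $\charic(k) \ne 2$ then $E_0=E$. If
$\charic(k)=2$ then we compute $E_0$ in two stages. The maps $Q_{\pi x^j}$
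for $0 \le j<n$ send $E$ to $\pi^{-1}\OK/\OK \cong k$. On their common
kernel the maps $Q_{h x^j}$ also take values in $k$. At each stage we have
additive quadratic forms over $k$. These are squares of linear forms, so
only linear algebra is needed.

Fix a non-zero $k$-linear map $\tau : \kappa \to k$. For $z \in E_0$ the
map $r \mapsto Q_r(z)$ is a linear map $\kappa \to k$. It therefore equals
$r \mapsto \tau(r \Phi(z))$ for a unique $\Phi(z) \in \kappa$. By
\eqref{Qr}, $\Phi$ is a quadratic form over $\kappa$. Its zeros are exactly
the common zeros of the $Q_r$ in $E$.
\end{proof}

\begin{remark}
\label{rem:solve}
Let $k$ be finite. It is standard that polynomials can be factored, and
quadratic forms solved, over finite fields in expected polynomial time.

Quadratic forms over $k(x)$ can also be solved in expected polynomial time.
Binary forms amount to quadratic equations. Ternary forms amount to
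splitting a quaternion algebra, which is done in \cite{IKR1}. In odd
characteristic, forms in four or more variables are solved in \cite{IKR2}.
In characteristic $2$, quaternary forms with non-degenerate polar form are
solved in \cite{CKMZ}. For any other form in at least four variables in
characteristic $2$, linear algebra gives a $3$-dimensional subspace on
which the polar form vanishes. There the form is
\[ \sum_{i=1}^3 (b_i^2 + x c_i^2) X_i^2
   = \Big( \sum b_i X_i \Big)^2 + x \Big( \sum c_i X_i \Big)^2 \]
with $b_i,c_i \in k(x)$, and two linear equations give a zero.

The same identity lets us compute $\cR$ by linear algebra in characteristic
$2$. In all characteristics, Cramer's rule shows that $\cR$ and $q_1$ are
described by rational functions of degree polynomial in $n$.
\end{remark}

\begin{remark}
Over $\Q$ the algorithms give local lattices at finitely many primes, and
these are the localisations of a single $\Z$-lattice. The proof of
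Lemma~\ref{lem:bases}(i) is valid over $\Z$. So once the relevant primes
are known, we obtain models and pairs that are minimal at all primes at
once.
\end{remark}

\section{Weights and admissibility}
\label{sec:weights}

A weight $w$ is {\em admissible} for $H$ if $v(H|U\pi^w)>0$ for some
$U \in \GSO(\OK)$. By Lemma~\ref{lem:bases}(ii) the minimisation problem
has a solution if and only if some weight is admissible. Two weights are
{\em equivalent} if they differ by a permutation and an even number of sign
changes. These moves are realised in $\GSO(\OK)$, and so preserve
admissibility.

\begin{definition}
Let $a_1 < \ldots < a_s$ be the distinct values of $w_i$ for $i \in I$. The
{\em compression} of $w$ is the weight obtained by replacing each $a_r$ by
$r - (s+1)/2$. A weight equal to its compression is {\em compressed}.
\end{definition}

Up to equivalence the compressed weights are those with
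\begin{equation}
\label{list}
w_1 \in \{0, \tfrac12, -\tfrac12\} \quad \text{ and } \quad
w_{i+1} - |w_i| \in \{0,1\} \text{ for } 1 \le i \le g.
\end{equation}
There are $3 \cdot 2^g$ of them.

\begin{lemma}
\label{lem:compress}
Suppose that $v(H) \ge 0$ and $v(H|\pi^w)>0$. Then $v(H|\pi^{w'})>0$, where
$w'$ is the compression of $w$.
\end{lemma}

\begin{proof}
Compression preserves the order of the values and does not increase the
gaps between them. So $w'_i + w'_j = w'_i - w'_{-j}$ has the same sign as
$w_i+w_j$, and is no larger in absolute value. If $w_i + w_j>0$ then
$v(H_{ij}) + w'_i + w'_j > 0$ since $H$ is integral. Otherwise
$w'_i + w'_j \ge w_i + w_j$, and the same inequality follows from
$v(H|\pi^w)>0$.
\end{proof}

\begin{lemma}
\label{lem:path}
Suppose that $v(H) \ge 0$ and $v(H|\pi^w)>0$, where $w$ is compressed. Then
$\pi^w$ is an explicit product of at most $2g$ elementary transformations,
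and applying these to $H$ in turn preserves integrality.
\end{lemma}

\begin{proof}
Conjugation by a signed permutation preserves the set of elementary
transformations. So we may assume that
$0 \le w_1 \le \ldots \le w_m = a$. For $t = 0, \frac12, 1, \ldots, a$ we
define a weight $u^t$ by putting, for $i>0$,
\[ u^t_i = \begin{cases} \min(w_i,t) & \text{if } t-a \in \Z, \\
   \min(w_i + \frac12,t) & \text{otherwise.} \end{cases} \]
Then $u^0 = 0$ and $u^a = w$. Every entry of $u^{t+1/2} - u^t$ is
$\pm \frac12$, so each of these $2a$ steps is an elementary transformation.

Let $u = u^t$. We check that $v(H_{ij}) + u_i + u_j \ge 0$ for all
$i,j \in I$. If $w_i > w_{-j}$ then $u_i \ge u_{-j}$, and the inequality is
clear. Suppose instead that $w_i + w_j \le 0$. Truncating $w_i$ and $w_j$
to the interval $[-t,t]$ does not decrease their sum, and $u_i$ and $u_j$
are within $\frac12$ of these truncations. Therefore
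$u_i + u_j \ge w_i + w_j - 1 \ge -v(H_{ij})$.

Since $w$ is compressed we have $2a \le 2g+1$, with equality only for
\[ w = \rho := (\tfrac12, \tfrac32, \ldots, m - \tfrac12). \]
In that case $u^a - u^{a-1} = (0, \ldots,0,1)$, and so the last two steps
combine to give a single elementary transformation.
\end{proof}

We now show that every weight in \eqref{list} is needed.

\begin{theorem}
\label{thm:weights}
For each weight $w$ in \eqref{list} there is an integral model $(1,H_w)$,
for some curve of genus $g$, such that
\[ \{ P \in \GO(K) \mid v(H_w|P)>0 \} = K^\times \pi^w \GO(\OK). \]
In particular, every weight admissible for $H_w$ is equivalent to $w$.
\end{theorem}

\begin{proof}
Put $\epsilon = 0$ if $2m \ne 0$ in $k$, and $\epsilon = 1$ otherwise. Let
\[ H^* = z_1^2 + \sum_{i=1}^{m-1} z_{i+1} z_{-i}
     + z_{-m} z_{-(m-\epsilon)}. \]
We first show that the intersection $G = H^* = 0$ is smooth over $k$. If
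not then, over an algebraic closure of $k$, there are a scalar $\xi$ and a
vector $z \ne 0$ with
\begin{equation}
\label{sing}
(\xi \bG - \bH^*) z = 0 \quad \text{ and } \quad G(z) = H^*(z) = 0.
\end{equation}
Put $y = z_1$ and $t = z_{-m}$. The linear equations give $2y = \xi^m t$,
$z_m = \xi^{m-1} y - \epsilon t$, and
\[ z_{-i} = \xi^{m-i} t, \qquad z_i = \xi^{i-1} y \qquad
   \text{ for } 1 \le i<m. \]
Hence $G(z) = m \xi^{m-1} yt - \epsilon t^2$ and
$\xi G(z) - H^*(z) = y^2 - \xi^\epsilon t^2$. If $t=0$ then $z=0$. So we
may take $t=1$, and then
\[ 2y = \xi^m, \qquad y^2 = \xi^\epsilon, \qquad m \xi^{m-1} y = \epsilon. \]
If $\epsilon=0$ then the first two equations give $\xi y \ne 0$,
contradicting the third. If $\epsilon=1$ then the third gives
$m \xi \ne 0$. So $\charic(k)=2$, and this contradicts the first.

It follows that the intersection is also smooth over $K$, and so
$\det(x \bG - \bH^*)$ has distinct roots.

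Next we claim that $H^*|P$ is integral only if $P \in K^\times \GO(\OK)$.
Otherwise, by Lemma~\ref{lem:bases}(ii), $H'|\pi^u$ is integral for some
$H' = H^*|U$ with $U \in \GSO(\OK)$ and some weight $u \ne 0$. Then
$\bar H'_{ij}=0$ whenever $u_i+u_j<0$. Let $W_u \subset k^n$ be spanned by
the standard basis vectors indexed by the $i$ with $u_i<0$. This subspace
is non-zero, isotropic for $G$ and $\bar H'$, and stable under the
reduction of $\bG^{-1} \bH'$. Applying $\bar U$ to an eigenvector in $W_u$,
over an algebraic closure of $k$, gives a solution to \eqref{sing}. This
proves the claim.

If $w_1 \ge 0$ then each monomial $z_i z_j$ in $H^*$ has
$w_i + w_j \le 1$. So $H_w = \pi H^*|\pi^{-w}$ is integral, and by the
claim it has the required property. The case $w_1 = -\frac12$ follows on
applying $\sigma$.

Finally, if $w'$ is admissible for $H_w$ then
$U \pi^{w'} \in K^\times \pi^w \GO(\OK)$ for some $U \in \GSO(\OK)$.
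Comparing elementary divisors shows that $w$ and $w'$ differ by a signed
permutation. If $w_1=0$ they are therefore equivalent. Otherwise
$\bar U W_{w'} = W_w$, since $W_w$ is the reduction of
$\cO_K^n \cap \pi^w \cO_K^n$. As $\bar U$ preserves each of the two
families of maximal isotropic subspaces, the number of sign changes is
even.
\end{proof}

\section{Zeros over the rational function field}
\label{sec:zeros}

In this section $(A,B)$ is an integral pair. We show how a zero of $q_1$
over $k(x)$ leads to a change of coordinates defined over $K$.

The degree of a rational function is the degree of its numerator minus that
of its denominator. The degree of a vector is the largest degree of an
entry. For $y,z \in \cR$ we have
\begin{equation}
\label{degs}
\deg q_1(y) \le 2 \deg y + 1, \qquad
\deg q_1(y,z) \le \deg y + \deg z + 1,
\end{equation}
and these values are polynomials if $y,z \in k[x]^n$. Indeed, polynomial
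vectors lift to vectors of the same degree in $\OK[x]^n$, and the general
case follows by scaling.

Let $u = \sum_{i=0}^d u_i x^i \in \cR$ be a zero of $q_1$, with
$u_i \in k^n$ and $u_d \ne 0$. Put $u_{-1} = u_{d+1}=0$. Since
$\bar q(u,\cdot)=0$ we may define linear forms on $k^n$ by
\[ \phi_i = \bar A(u_{i-1},\cdot) = \bar B(u_i, \cdot)
   \qquad \text{ for } 0 \le i \le d+1. \]
Note that $\phi_0 = \phi_{d+1}=0$. For $c = \sum_{i=0}^d c_i x^{-i}$ with
$c_i \in k$, we write $cu = p_c + r_c$ where $p_c \in k[x]^n$ and
$\deg r_c<0$. Then
\begin{equation}
\label{pc}
\bar q(p_c,\cdot) = - \sum_{i=0}^d c_i \phi_i \quad \text{ and } \quad
\bar q(p_c) = 0.
\end{equation}
The first formula is a telescoping sum. For the second, $cu \in \cR$ gives
$\bar q(p_c) = \bar q(r_c)$. Here the left hand side is a polynomial and
the right hand side has negative degree.

\begin{lemma}
\label{lem:descent}
If $\phi_1, \ldots,\phi_d$ are linearly dependent then we can compute a
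non-trivial zero of $q_1$ in $k[x]^n$ of degree less than $d$.
\end{lemma}

\begin{proof}
Take a non-trivial relation $\sum_{i=1}^d c_i \phi_i = 0$, and put $c_0=0$,
$p = p_c$ and $r = r_c$. Then $p \ne 0$ and $\deg p<d$. By \eqref{pc} we
have $p \in \cR$, and so also $r \in \cR$. If $q_1(p)=0$ then we are done.
Otherwise let
\[ u' = q_1(p) u - q_1(u,p) p \in k[x]^n. \]
This is a zero of $q_1$. It is non-trivial since $u$ is not a multiple of
$p$. Substituting $p = cu-r$ and using $q_1(u)=0$ gives
\[ u' = q_1(r) u - q_1(u,r) r. \]
By \eqref{degs} we have $\deg q_1(r) \le -1$ and $\deg q_1(u,r) \le d$.
Hence $\deg u' < d$.
\end{proof}

\begin{lemma}
\label{lem:enlarge}
If $\phi_1, \ldots,\phi_d$ are linearly independent (for example if $d=0$)
then we can compute by linear algebra a matrix $N \in \GL_n(K)$ such that
$v(\det N) = -1$ and $(A \circ N,B \circ N)$ is integral.
\end{lemma}

\begin{proof}
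The vectors $u_0, \ldots,u_d$ are linearly independent, as we see by
applying $\bar\bA$ to a relation and using $u_d \ne 0$. By \eqref{pc} the
form $\bar q$ vanishes on the $k$-vector space of all the $p_c$. So does
its polar form, and therefore $\bar q$ vanishes on their $k(x)$-span. This
span contains each $u_i$. Hence $\bar A$ and $\bar B$ vanish on the span of
$u_0, \ldots,u_d$.

We claim that the $u_i$ have lifts $\tilde u_i \in \cO_K^n$ on whose
$\OK$-span $A$ and $B$ vanish mod $\pi^2$. Starting with any lifts, let
\[ \psi(t_0, \ldots,t_d) = \pi^{-1} q \Big( \sum t_i \tilde u_i \Big)
   \bmod \pi. \]
This belongs to the $k$-vector space $V$ with basis the monomials $t_it_j$
and $x t_i t_j$. Since $q_1(u)=0$, it lies in the kernel of the map
$\eta : V \to k[x]$ given by $t_i \mapsto x^i$. Replacing each
$\tilde u_j$ by $\tilde u_j + \pi y_j$ adds to $\psi$ the polynomial
\[ \sum_{i=1}^d \sum_{j=0}^d \phi_i(\bar y_j) (x t_{i-1} - t_i) t_j. \]
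By hypothesis the scalars $\phi_i(\bar y_j)$ can be chosen freely. So it is
enough to show that the $(x t_{i-1} - t_i) t_j$ span $\ker \eta$.

Modulo their span we have
\[ t_i t_j \equiv x t_{i-1} t_j \equiv t_{i-1} t_{j+1} \]
for $i \ge 1$, where the second congruence requires $j<d$. Thus every basis
monomial other than $x t_d^2$ is congruent to some $t_i t_j$, and the class
of $t_i t_j$ depends only on $i+j$. The span therefore has codimension at
most $2d+2$. It is contained in $\ker \eta$, and $\eta$ has rank $2d+2$.
This proves the claim.

Using these lifts we put
\begin{align*}
W &= \{ y \in \cO_K^n \mid \phi_1(\bar y) = \ldots = \phi_d(\bar y) = 0 \}, \\
L &= W + \OK \pi^{-1} \tilde u_0 + \ldots + \OK \pi^{-1} \tilde u_d.
\end{align*}
The forms $A$ and $B$ are integral on $W$ and on the span of the
$\pi^{-1} \tilde u_i$. The cross terms are integral by the definition of
the $\phi_i$. So $A$ and $B$ are integral on $L$.

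Since $\phi_i(u_j) = \bar B(u_i,u_j) = 0$ we have $\tilde u_j \in W$. As
the $u_j$ are independent, $L/W$ has length $d+1$. On the other hand
$\cO_K^n/W$ has length $d$. We take for the columns of $N$ a basis for $L$.
\end{proof}

\section{Completion of the proofs}
\label{sec:proof}

\subsection{Models}

The next lemma shows that no choice made in Step 2 of
Algorithm~\ref{alg:main} ever has to be undone.

\begin{lemma}
\label{lem:greedy}
Fix $e$. If there is a self-dual even lattice $L$, then every even lattice
$M$ is contained in a self-dual even lattice.
\end{lemma}

\begin{proof}
Let $L' = M + (L \cap M^\#)$. Both summands are even and they pair
integrally with each other. So $L'$ is even by \eqref{Qr}. Since
$M \subset M^\#$, the dual of $L'$ is
$M^\# \cap (L + M) = (M^\# \cap L) + M = L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $v(H|P)>0$ for some $P \in \GSO(K)$. Scale $P$ so that
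$v(\mu(P)) = -e$ with $e \in \{0,1\}$. Then $L = P\cO_K^n$ is self-dual,
and $Q_1$ and $Q_x$ are integral on $L$. Taking the polar form of $Q_x$
gives $TL \subset L^\# = L$. So $L$ is even and $\chi \in \OK[x]$. This
justifies Step 1.

The initial lattice in Step 2 is $T$-stable by the Cayley--Hamilton
theorem. Since $\pi T$ is integral, it lies between $\pi^n \cO_K^n$ and
$\pi \cO_K^n$. It is therefore even, and $M^\#/M$ has length at most
$n(2n+1)$. Each enlargement keeps $M$ even, by \eqref{Qr}, and reduces this
length. So after $O(n^2)$ enlargements we reach a maximal even lattice. If
the problem has a solution then, by Lemma~\ref{lem:greedy}, this lattice is
self-dual for at least one $e$. So the answer {\tt FALSE} is always
correct.

If $M$ is self-dual then both parts of Lemma~\ref{lem:bases} together give
$c$, $U$ and $w$ as in Step 3. Since $Q_x$ is integral on $M$ we have
$v(H|U\pi^w)>0$. We apply Lemmas~\ref{lem:compress} and~\ref{lem:path} to
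$H|U$, and absorb $U$ into the first factor. This proves that the algorithm
is correct, and also proves (ii). The statements about cost follow from
Lemmas~\ref{lem:bases} and~\ref{lem:step2} and Remark~\ref{rem:solve}.

For (iii) let $\delta(P) = -v(\mu(P)^{-1} \wedge^2 P)$, where $\wedge^2 P$
is the matrix of $2 \times 2$ minors of $P$. Then
$\delta(PP') \le \delta(P) + \delta(P')$, and $\delta$ is unchanged by
multiplying on either side by an element of $K^\times \GO(\OK)$. Moreover
\[ \delta(\pi^w) = \max \{ w_i + w_j \mid i,j \in I, \, i \ne j \}. \]
So every elementary transformation has $\delta = 1$. By
Theorem~\ref{thm:weights}, every solution $P$ for $H_\rho$ has
$\delta(P) = \delta(\pi^\rho) = 2g$.
\end{proof}

\subsection{Pairs}

An $\cO$-lattice in $\cK^n$ is {\em maximal} if it is maximal under
inclusion among the lattices on which $q$ is integral.

\begin{lemma}
\label{lem:max}
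If $\Lambda = N\cO^n$ is maximal and $q$ is integral on
$\Lambda' = N'\cO^n$, then $v(\det N) \le v(\det N')$.
\end{lemma}

\begin{proof}
Let $\Lambda_0 = \Lambda \cap \Lambda'$. The polar form of $q$ induces a
pairing
\[ \Lambda'/\Lambda_0 \times \Lambda/\Lambda_0 \to \cK/\cO. \]
If $z \in \Lambda'$ pairs integrally with $\Lambda$ then $q$ is integral on
$\Lambda + \cO z$, and so $z \in \Lambda_0$. The left kernel is therefore
trivial. Hence the length of $\Lambda'/\Lambda_0$ is at most that of
$\Lambda/\Lambda_0$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amer}]
Each substitution keeps the pair integral and lowers $v(F)$ by $2$. This
gives the bound on their number.

Consider the final pair. If $\cO^n$ were not maximal for it, then $q$ would
be integral on $\cO^n + \cO \pi^{-1} \tilde u$ for some
$\tilde u \in \cO^n \setminus \pi \cO^n$. The reduction of $\tilde u$ would
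lie in $\cR$ and be a zero of $q_1$, so the algorithm would not have
stopped. Thus $N_0 \cO^n$ is maximal for the original pair, and
Lemma~\ref{lem:max} applies.

For the last statement we make the pair integral by a scalar substitution,
run the algorithm, and then multiply one column of the resulting matrix by
a suitable non-negative power of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Here $F$ and $\Delta$ refer to the input. For a vertex $t$ let
$D(t) = v(\disc F_t)$. Consider the integral pairs obtained from the input
by substitutions $(\gamma,N)$ with $\gamma \in t$, and let $c(t)$ be the
least valuation of their binary forms. The least valuation of their
discriminants is then
\[ \Psi(t) = D(t) + (2n-2) c(t). \]
Multiplying a pair by $\pi^2$ is a substitution in $\GL_n(K)$. So by
Theorem~\ref{thm:amer}, Step 2 attains $\Psi(t)$ at each vertex listed. We
must show that the list contains a vertex where $\Psi$ is least.

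Over $\cK$ a non-degenerate quadratic form can be diagonalised so that all
its coefficients have valuation $0$ or $1$. After multiplying the form by
$\pi$ if necessary, at most $n/2$ have valuation $1$.
Theorem~\ref{thm:amer} then gives $c(t) \le n v(2) + n/2$. Therefore
\begin{equation}
\label{sandwich}
D(t) \le \Psi(t) \le D(t) + n(n-1)(2v(2)+1).
\end{equation}

If $t'$ is at distance $s$ from $t$ then, in suitable coordinates, we have
$F_{t'}(x,y) = \pi^{-\nu} F_t(\pi^s x,y)$ for some $\nu \ge 0$, and
\begin{equation}
\label{Dchange}
D(t') = D(t) + (n-1)(ns - 2\nu).
\end{equation}
The coefficients of $y^n$ and $xy^{n-1}$ in $F_t$ have valuation at least
$\nu - s$, and the discriminant lies in the ideal they generate. So
$\nu \le s + D(t)$, and since $n \ge 3$ we get $ns - 2\nu \ge s - 2D(t)$.
We take $t = t_0$ and note that $0 \le D(t_0) \le \Psi(t_0) \le v(\Delta)$.
If $s > 3v(\Delta)$ it follows that $\Psi(t') > v(\Delta)$. So every vertex
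where $\Psi$ is least is within distance $3v(\Delta)$ of $t_0$.

Now take $s=1$, and let the edge from $t$ to $t'$ have multiplicity $r$.
Then $\nu \le r$, and $\bar F_{t'}(x,1)$ has degree at most $\nu$. The edge
back to $t$ corresponds to $(1:0)$. So the multiplicities of the other
edges leaving $t'$ sum to at most $r$. This has two consequences. First, on
any path leading away from $t_0$ the edges of positive multiplicity come
before those of multiplicity zero. Second, at each distance from $t_0$, at
most $n$ vertices are reached by edges of positive multiplicity alone.

By \eqref{Dchange} each edge of multiplicity zero raises $D$ by $n(n-1)$.
So by \eqref{sandwich}, if a path ends with more than $2v(2)$ such edges
then deleting all of them does not increase $\Psi$ at the endpoint. The
list therefore contains a vertex where $\Psi$ is least.

The list has $O\big((1 + n v(\Delta)) \, \#(\OK/2\OK)^2\big)$ entries, and
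is found by factoring polynomials over $k$. At distance $s$ from $t_0$, the
binary forms of the pairs passed to Algorithm~\ref{alg:gln} have valuation
at most $v(\Delta) + n(s+1)$. This bounds the number of iterations. In each
iteration Remark~\ref{rem:solve} gives a zero of polynomially bounded
degree, if there is one, and this degree bounds the number of uses of
Lemma~\ref{lem:descent}. The bound on the cost follows.
\end{proof}

\subsection{Minimisation theorems}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
(i) The lower bound is \eqref{ell0}. For the upper bound, scale any given
model so that $v(\lambda) = \ell_0 + 2v(2)+1$. Let
$\Theta = \bG^{-1}\bH$. The characteristic polynomial of $\Theta/(4\pi)$ is
integral, and so the powers of $\Theta/(4x)$ tend to zero over $\cK$. Since
$\sqrt{1-4X} \in \Z[[X]]$, there exists $S \in \cK[\Theta]$ with
$S^2 = 1 - \Theta/x$. This operator is self-adjoint for $G$, and so
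\[ (xG - H) \circ S^{-1} = xG. \]
Moreover $v(\det S)=0$. By Theorem~\ref{thm:amer} there exists
$N \in \GL_n(K)$ with $v(\det N)=0$ such that $G$ and $H$ are integral on
$N\cO_K^n$. This lattice is self-dual for $G$. By Lemma~\ref{lem:bases}(i)
it equals $P\cO_K^n$ for some $P \in \GO(K)$ with $\mu(P)=1$. Replacing $P$
by $P\sigma$ if necessary, $(\lambda,H|P)$ is a $K$-equivalent integral
model. Example~\ref{ex:sharp} shows that the bound is attained.

(ii) Suppose that the pair is integral. Write $x\bA - y\bB = U + U^T$ with
$U$ integral and upper triangular, and let $S = U - U^T$. Since $\adj(S)$
is alternating we have $2\tr(\adj(S)U^T) = -n \det S$. This gives the
classical congruence
\[ \det(S + 2U^T) \equiv (1-2m) \det S \equiv (-1)^m \Pf(S)^2 \pmod 4. \]
So the condition on $F$ is necessary.

Conversely, suppose that $F = h_1^2 + 4h_2$. By solubility, $q = xA-B$ is
the sum over $K(x)$ of $g$ hyperbolic planes and a binary form of
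discriminant $F(x,1)$. Binary forms with the same discriminant are similar,
and scaling a hyperbolic plane does not change its class. So $q$ is
equivalent to $a q_0$ for some $a \in K(x)^\times$, where
\[ q_0 = \sum_{i=1}^g X_i Y_i + X^2 + h_1(x,1) XY - h_2(x,1) Y^2. \]
Let $\mu = \pi^{v(a)}$. Then $\mu^{-1} q \circ N'$ is a unit multiple of
$q_0$ for some $N' \in \GL_n(\cK)$. Comparing determinants gives
$v(\det N') = m\, v(\mu)$. By Theorem~\ref{thm:amer} there exists
$N \in \GL_n(K)$ with $v(\det N) = m\, v(\mu)$ such that
$\mu^{-1}(A \circ N,B \circ N)$ is integral. Multiplying a column of $N$ by
a unit gives $\det N = \mu^m$.
\end{proof}

\begin{example}
\label{ex:sharp}
For any $g \ge 1$ let
\[ H = (z_1 + z_{-1})^2 + \pi^{-1} (\pi z_2 + z_{-2})^2. \]
The characteristic polynomial of $\bG^{-1}\bH$ is $x^{n-2}(x-4)^2$. Put
$\beta(X,Y) = xXY - (X+Y)^2$. Substituting $\pi z_{-2}$ for $z_{-2}$ turns
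$q = xG-H$ into
\[ \beta(z_1,z_{-1}) + \pi \beta(z_2,z_{-2}) + x \sum_{i=3}^m z_i z_{-i}. \]
For this pair $q_1 = \bar\beta$, which has no non-trivial zero over $k(x)$.
So by Theorem~\ref{thm:amer}, every integral form equivalent to $q$ over
$\cK$ has determinant of valuation at least $2$. The displayed formula
shows that $\pi q$ is equivalent to $q$, so the same holds for $\mu q$ for
all $\mu \in K^\times$. If $H|P$ were integral then $xG - H|P$ would be
integral with unit determinant. Therefore $H|P$ is never integral.

The class of a non-degenerate quadratic form over the complete field $\cK$
is unchanged by small perturbations. So we may perturb $H$ to make
$f(x) = (-1)^m \det(x\bG - \bH)$ have distinct roots, while keeping this
conclusion and having $\ell_0 = -2v(2)$. Every integral model
$K$-equivalent to $(1,H)$ then has
$v(\lambda) \ge 1 = \ell_0 + 2v(2) + 1$.
\end{example}

\end{document}
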